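\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}
\newenvironment{stated}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathfrak L}
\newcommand{\DD}{\mathfrak D}
\newcommand{\TT}{\mathfrak T}
\newcommand{\pp}{\mathfrak p}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}

\title{Milnor invariants of welded braids\\ and the homology of classical braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the kernel and the image of the Johnson morphism of the pure welded braid group $P\Sigma_n$. The Johnson morphism and the divergence form a three-term complex, graded by the multiplicities of the indices in Milnor invariants. This complex is exact over $\Z$ as soon as one index is not repeated. Our main result is that exactness fails at each of the three places when all indices are repeated, in multidegrees involving arbitrarily many strands. The failure is detected by a map from a graph complex to the homology of the classical pure braid group. We obtain obstructions beyond the divergence to realizing Milnor invariants by welded braids, and, for every $n\geq5$, a Brunnian welded braid on $n$ strands for which the Andreadakis equality fails in the lowest possible degree. In a family of multidegrees, we also identify the coinvariants of the cokernel of the divergence with groups of Jacobi diagrams of arbitrary loop order.
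\end{abstract}

\section*{Introduction}

Pure welded braids form the McCool group $P\Sigma_n$ of basis-conjugating automorphisms of the free group $F_n$. Their Milnor invariants record the action on the nilpotent quotients of $F_n$. Two questions arise about these invariants.
\begin{itemize}
\item \textbf{The Andreadakis problem.} Do Milnor invariants of degree at most $d$ determine a welded braid modulo $\Gamma_{d+1}(P\Sigma_n)$? This is a question about the kernel of the Johnson morphism.
\item \textbf{The realization problem.} Which values do the first non-vanishing Milnor invariants take? This is a question about its image.
\end{itemize}

Darn\'e \cite{Dar24} settled both questions up to link-homotopy: the Johnson morphism is then an isomorphism onto the tangential derivations of the reduced free Lie ring. Up to isotopy, it is neither injective nor surjective. Darn\'e, Enomoto and Satoh \cite{DES} found a kernel in degree $6$ for $P\Sigma_3$, which gives a class in $P\Sigma_n$ for each triple of strands. The image is constrained by the vanishing of a trace, the divergence of Alekseev and Torossian \cite{AT}, and Enomoto and Satoh \cite{ES} determined the cokernel up to degree $4$. We refer to \cite{Kun} for a recent survey.

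For the group $IA_n$, the trace is the only obstruction to realization when the rank is large compared with the degree \cite{Sat,Dar19}. One could therefore hope that the other defects of $P\Sigma_n$ are accidents of low rank, all coming from sub-braids with boundedly many strands. We show that this is false for both problems. A defect of degree $k$ involves at most $k/2$ strands, and this bound is attained.

\subsection*{Main results}

Let $\pp_n$ be the Lie ring defined by the linearized McCool relations. It surjects onto the Lie ring $\mathcal L(P\Sigma_n)$ of the lower central series, and this surjection is a rational isomorphism \cite{BP}. Let $\DD$ be the Lie ring of tangential derivations of the free Lie ring, and let $\CC$ be the free abelian group on cyclic words. All three are graded by $\mathbb N^n$. For each multidegree $\alpha$ of total degree $|\alpha|\geq2$, the Johnson morphism and the divergence form a complex
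\begin{equation}\tag{$S_\alpha$}
0\longrightarrow\pp_\alpha\xrightarrow{\ \tau\ }\DD_\alpha\xrightarrow{\ \dv\ }\CC_\alpha\longrightarrow0.
\end{equation}
We denote its homology groups, from left to right, by $K_\alpha$, $O_\alpha$ and $Q_\alpha$. Thus $K_\alpha$ is what Milnor invariants do not see, and $O_\alpha$ measures the obstructions to realization other than the divergence. We call $\alpha$ \emph{simple} if one of its entries is $1$, and \emph{repeated} otherwise. The simple case is elementary.

\begin{stated}{Theorem \ref{simple}}
If $\alpha$ is simple, then $(S_\alpha)$ is exact over $\Z$.
\end{stated}

The central result of the paper concerns the other case.

\begin{stated}{Theorem \ref{repeated}}
Let $\alpha$ be a repeated multidegree with $s$ non-zero entries.
\begin{enumerate}
\item[(0)] If $|\alpha|$ is even and $s\geq2$, then $Q_\alpha\otimes\Q\neq0$.
\item[(1)] If $|\alpha|$ is odd and at least two entries equal $2$, then $O_\alpha\otimes\Q\neq0$.
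\item[(2)] If $|\alpha|$ is even, at least four entries equal $2$ and $s\geq5$, then $K_\alpha\otimes\Q\neq0$.
\end{enumerate}
\end{stated}

The three statements have one proof. Derivations are trees and cyclic words are wheels. Gluing together all the leaves with the same index turns them into graphs with many loops. We draw these graphs in a disc in all possible ways, and follow the motion of the gluing points. Statement $(r)$ is then detected by the class of $r$ commuting twists in $H_r(P_{s-1};\Q)$, where $P_{s-1}$ is the classical pure braid group.

Together, the two theorems give the order of growth of the defects.

\begin{stated}{Corollary \ref{growth}}
For fixed $k\geq2$, the ranks of the kernel of $\tau$ on $\mathcal L_k(P\Sigma_n)$ and of $\ker(\dv)/\mathrm{Im}(\tau)$ in degree $k$ are polynomials in $n$ of degree at most $\lfloor k/2\rfloor$. The first has exactly this degree for every even $k\geq10$, and the second for every odd $k\geq7$.
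\end{stated}

They also give the exact range of the Andreadakis equality for Brunnian welded braids, that is, for those which become trivial when any one strand is removed.

\begin{stated}{Corollary \ref{brunnian}}
Let $d<2n$. A Brunnian welded braid on $n$ strands whose Milnor invariants of degree at most $d$ vanish belongs to $\Gamma_{d+1}(P\Sigma_n)$. For every $n\geq5$, this is false for $d=2n$, even up to taking powers.
\end{stated}

Finally, we make statement (0) precise in a family of multidegrees. Let $\mathcal B_{g,\ell}$ be the group of connected Jacobi diagrams with $g$ loops and $\ell$ legs. Rationally, these groups govern the finite-type invariants of classical knots ($\ell>0$) and of homology spheres ($\ell=0$).

\begin{stated}{Theorem \ref{jacobi}}
Let $\alpha=(\ell,2,\dots,2)$, where $\ell\geq0$ is followed by $m\geq1$ entries. The coinvariants of $\mathrm{coker}(\dv)$ under $\pp_{m+1}$, in multidegree $\alpha$, are isomorphic to $\mathcal B_{m+1,\ell}$. If $\ell=0$, then $Q_\alpha$ itself is isomorphic to $\mathcal B_{m+1,0}$.
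\end{stated}

These results do not solve the two problems completely. In repeated multidegrees we bound $K_\alpha$ and $O_\alpha$ from below, under the stated hypotheses, but we do not compute them.

Several ingredients come from elsewhere. The generators used for Theorem \ref{simple} are suggested by the decomposition of \cite{Dar24}. Computing the homology of Lie algebras of derivations with graphs goes back to Kontsevich \cite{Kon}, and was related to wheeled operads by Dotsenko \cite{Dot}. Higher-loop graphs occur in the Johnson cokernel of mapping class groups \cite{CKV,KS,NW}, where they are produced by the intersection form. Our gluing of equally labelled leaves is the formal Gaussian integration of \cite{BGRT}, and the signed count of plane drawings is the planar part of the $\mathfrak{gl}_N$ weight system of \cite{BN}.

\section{Reminders: derivations, trees and wheels}

\subsection{The Johnson morphism and the divergence}

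Let $\LL\subset T=\Z\langle y_1,\dots,y_n\rangle$ be the free Lie ring. We write $u\cdot w$ for the adjoint action of $u\in T$ on $w\in\LL$. The group $\CC$ is the positive-degree part of $T/[T,T]$, and $|u|$ is the class of $u$. The letter $y_j$ has multidegree $\varepsilon_j$, the $j$-th basis vector.

For $w\in\LL$, let $d_i(w)$ be the derivation sending $y_i$ to $[y_i,w]$ and the other letters to $0$. We give it the multidegree of $w$, and we put $d_{ij}=d_i(y_j)$ for $i\neq j$. The $d_i(w)$ span $\DD$. Each $D\in\DD$ can be written uniquely as $\sum d_i(w_i)$, where $w_i$ has no linear term in $y_i$. We call the $w_i$ its \emph{components}. The components of $[D,D']$ are
\begin{equation}\label{bracket}
[w_i,w_i']+Dw_i'-D'w_i.
\end{equation}

Define $\partial_i$ on elements of positive degree by $u=\sum\partial_i(u)y_i$. The \emph{divergence} of $D$ is $\dv D=\sum|y_i\,\partial_iw_i|$. It vanishes on the $d_{ij}$, and it is a cocycle \cite[\S3]{AT}:
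\begin{equation}\label{cocycle}
\dv[D,D']=D(\dv D')-D'(\dv D).
\end{equation}
This identity holds over $\Z$, because $\CC$ is torsion-free. An inner derivation $\sum_id_i(w)$ of degree at least $2$ has divergence $|w|=0$.

The Lie ring $\pp_n$ has generators $e_{ij}$ ($i\neq j$) of multidegree $\varepsilon_j$, and relations
\[[e_{ik}+e_{jk},e_{ij}]=[e_{ik},e_{jk}]=[e_{ij},e_{kl}]=0,\]
where different symbols denote different indices. It surjects onto $\mathcal L(P\Sigma_n)$, by sending $e_{ij}$ to the class of $\chi_{ij}\colon x_i\mapsto x_j^{-1}x_ix_j$. Berceanu and Papadima \cite{BP} proved that this map is an isomorphism over $\Q$. Its composite with the Johnson morphism is $\tau\colon e_{ij}\mapsto d_{ij}$. We denote the image of $\tau$ by $\TT$. By \eqref{cocycle}, the divergence vanishes on $\TT$. By \eqref{bracket},
\begin{equation}\label{free}
d_i(w)\in\TT\quad\text{whenever $w$ does not contain $y_i$.}
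\end{equation}

Let $\mathfrak M\subset\DD$ be the Johnson image of the Andreadakis filtration $P\Sigma_n\cap\mathcal A_*(F_n)$.

\begin{lem}\label{M}
We have $\TT\subset\mathfrak M\subset\TT\otimes\Q$.
\end{lem}

\begin{proof}
The first inclusion is clear. Under the expansion $x_i\mapsto\exp(y_i)$, the automorphism $\chi_{ij}$ becomes $\exp(d_{ij})$. By the Baker--Campbell--Hausdorff formula, every $\varphi\in P\Sigma_n$ is then the exponential of a series with terms in $\TT\otimes\Q$. The Johnson image of $\varphi$ is the first non-zero term of this series.
\end{proof}

\subsection{Trees and wheels}

A Lie monomial is a rooted uni-trivalent \emph{tree} with leaves labelled by indices. Its edges are directed towards the root, and a vertex with cyclic order $(a,b,\text{output})$ computes $[a,b]$.

A \emph{wheel} is a connected uni-trivalent graph with labelled leaves, cyclic orders at the trivalent vertices, and exactly one cycle, which is oriented. Cutting an edge of the cycle gives a tree with a new leaf $\xi$. This tree represents $u\cdot\xi$ for some $u\in T$, and the \emph{value} of the wheel is $|u|$. The value does not depend on the cut, and it is compatible with the AS and IHX relations. Each cyclic word is the value of a wheel all of whose leaves are joined directly to the cycle by \emph{spokes}. Thus $\CC$ is the group of wheels modulo AS and IHX.

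To \emph{graft} a tree $w$ on a leaf labelled $i$ is to attach the root of $w$ to the edge of that leaf, so that $y_i$ is replaced by $[y_i,\text{output of }w]$. The leaf may belong to $w$ itself, in which case the result is a wheel.

\begin{lem}\label{graft}
The sum of the graftings of $w$ on the leaves labelled $i$ of another tree or wheel $z$ is $d_i(w)z$. The sum of the graftings of $w$ on its own leaves labelled $i$ is $|y_i\,\partial_iw|$.
\end{lem}

\begin{proof}
The first statement is the Leibniz rule. For a leaf $p$ of $w$, let $u_p\cdot\xi$ be the monomial obtained by putting $\xi$ at $p$. For Lie elements we have $\partial_i[a,b]=a\,\partial_ib-b\,\partial_ia$. By induction, $\partial_iw$ is the sum of the $u_p$ over the leaves labelled $i$. Grafting on $p$ gives the value $|u_py_i|$.
\end{proof}

\section{Simple multidegrees}

The following lemma is the linear form of an observation of \cite{Dar24}.

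\begin{lem}\label{ideal}
Fix an index $k$. The subring $\mathfrak k$ generated by the $e_{ik}$ and the $e_{ki}$ is an ideal, and $\pp_n=\mathfrak k\rtimes\pp_{n-1}$, where $\pp_{n-1}$ is generated by the other $e_{ab}$.
\end{lem}

\begin{proof}
Let $a,b\neq k$. The only brackets of $e_{ab}$ with generators of $\mathfrak k$ that need not vanish are
\[[e_{ab},e_{ka}]=-[e_{kb},e_{ka}],\qquad[e_{ab},e_{ak}]=-[e_{kb},e_{ak}],\qquad[e_{ab},e_{bk}]=-[e_{ab},e_{ak}].\]
They lie in $\mathfrak k$. Killing the generators of $\mathfrak k$ defines a retraction onto $\pp_{n-1}$.
\end{proof}

\begin{theo}\label{simple}
If $\alpha$ is simple, then $(S_\alpha)$ is exact over $\Z$. More precisely, if $\alpha_k=1$, every family $(w_i)_{i\neq k}$ in $\LL_\alpha$ is the family of components of index $i\neq k$ of $\tau(e)$, for a unique $e\in\pp_\alpha$.
\end{theo}

\begin{proof}
Let $u$ run through the words of multidegree $\alpha-\varepsilon_k$. The elements $u\cdot y_k$ span $\LL_\alpha$, and $\partial_k(u\cdot y_k)=u$, so they form a basis. The $|y_ku|$ form a basis of $\CC_\alpha$. Hence
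\begin{equation}\label{onto}
\dv\colon d_k(\LL_\alpha)\longrightarrow\CC_\alpha\quad\text{is an isomorphism.}
\end{equation}
Consequently, taking the components of index $i\neq k$ identifies $\ker(\dv)$ with $\LL_\alpha^{\,n-1}$.

By Lemma \ref{ideal}, $\pp_\alpha$ is spanned by the Lie monomials in the $e_{kj}$ and the $e_{ik}$ having exactly one factor of the second kind. It is therefore spanned by the elements
\[e(i;j_1,\dots,j_r)=[e_{kj_r},[\cdots[e_{kj_1},e_{ik}]\cdots]].\]
By \eqref{bracket}, bracketing with $d_{kj}$ applies $d_{kj}$ to each component of index different from $k$. Moreover, $d_{kj}(u\cdot y_k)=-(uy_j)\cdot y_k$. So the image of $e(i;j_1,\dots,j_r)$ in $\LL_\alpha^{\,n-1}$ has a single non-zero component, of index $i$, equal to $(-1)^r(y_{j_1}\cdots y_{j_r})\cdot y_k$. Thus $\tau$ sends a spanning family of $\pp_\alpha$ to a basis of $\ker(\dv)$.
\end{proof}

\begin{lem}\label{support}
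Deleting a zero entry of $\alpha$ does not change $K_\alpha$, $O_\alpha$ or $Q_\alpha$.
\end{lem}

\begin{proof}
If $\alpha_k=0$, then $\mathfrak k_\alpha$ consists of Lie polynomials in the $e_{kj}$. The map $\tau$ sends such a polynomial to $d_k(w)$, where $w$ is the same polynomial in the $y_j$. So $(S_\alpha)$ is the direct sum of an isomorphism $\mathfrak k_\alpha\to d_k(\LL_\alpha)$ and of the corresponding complex on $n-1$ indices.
\end{proof}

\section{Repeated multidegrees}

This section is devoted to the proof of the following theorem.

\begin{theo}\label{repeated}
Let $\alpha$ be a repeated multidegree with $s$ non-zero entries.
\begin{enumerate}
\item[(0)] If $|\alpha|$ is even and $s\geq2$, then $Q_\alpha\otimes\Q\neq0$.
\item[(1)] If $|\alpha|$ is odd and at least two entries equal $2$, then $O_\alpha\otimes\Q\neq0$.
\item[(2)] If $|\alpha|$ is even, at least four entries equal $2$ and $s\geq5$, then $K_\alpha\otimes\Q\neq0$.
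\end{enumerate}
\end{theo}

Throughout the section, all modules are tensored with $\Q$. By Lemma \ref{support}, we may suppose that every entry of $\alpha$ is at least $2$. We number the indices $0,1,\dots,m$, where $m=s-1$. The index $0$ will correspond to the boundary of a disc.

\subsection{A Chevalley--Eilenberg complex}

Let $\mathfrak d=\LL^m$ be the space of all tuples $(w_1,\dots,w_m)$, with the bracket \eqref{bracket}. It acts on $\LL$ through $\sum_{i\geq1}d_i(w_i)$, and the divergence is defined on it by the same formula as before. It is the product of the algebra $\DD'$ of tangential derivations killing $y_0$ and of a central factor, spanned by the tuples whose only non-zero entry is $w_i=y_i$. Identity \eqref{cocycle} remains true on $\mathfrak d$, since tangential derivations kill $|y_i|$. Hence
\[D*f=Df+(\dv D)f\]
defines an action of $\mathfrak d$ on the symmetric algebra $S(\CC)$.

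Let $\overline E$ be the part of multidegree $\alpha$ of the Chevalley--Eilenberg complex $\Lambda\mathfrak d\otimes S(\CC)$. We choose signs so that $\partial(D\otimes f)=D*f$ and
\begin{equation}\label{CE}
\partial(D\wedge D'\otimes f)=[D,D']\otimes f+D'\otimes D*f-D\otimes D'*f.
\end{equation}
Put $\TT'=\TT\cap\DD'$. Since the divergence vanishes on $\TT'$, the complex $\overline E$ contains $(\Lambda\TT')_\alpha\otimes1$ as a subcomplex.

\begin{lem}\label{retract}
The map $H_*(\TT')_\alpha\to H_*(\overline E)$ factors through $H_*(\TT)_\alpha$.
\end{lem}

\begin{proof}
For $D\in\TT$ with components $w_i$, put $\rho(D)=D-[\,-\,,w_0]$. Inner derivations form an ideal of $\TT$, so $\rho(D)\in\TT'$. The derivations $[\rho D,\rho D']$ and $\rho[D,D']$ both kill $y_0$, and they differ by an inner derivation of degree at least $2$. They are therefore equal. Thus $\rho$ is a graded retraction of $\TT$ onto $\TT'$.
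\end{proof}

\subsection{A resolution by graphs}

\begin{defi}
A \emph{network} is a finite directed graph, in which loops and multiple edges are allowed, with the following vertices:
\begin{itemize}
\item a vertex $0$, with $\alpha_0$ outgoing edges and no incoming edge;
\item for $1\leq i\leq m$, a \emph{special} vertex $i$, with $\alpha_i$ outgoing edges and any number $r\geq0$ of incoming edges;
\item any number of \emph{internal} vertices, each with one outgoing edge and some number $k\geq2$ of incoming edges.
\end{itemize}
We assign to these vertices the degrees $0$, $r$ and $k-2$ respectively. The \emph{degree} of a network is the sum of the degrees of its vertices.
\end{defi}

We regard each vertex as an operation of the indicated degree, skew-symmetric in its inputs and symmetric in its outputs. Let $E$ be the graded vector space spanned by networks, with the resulting sign rules.

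The differential of $E$ acts on one vertex at a time. Internal vertices are the operations of the operad $L_\infty$, and they are split in two by its differential. A special vertex with $r$ inputs is treated as an $r$-cochain of an $L_\infty$-algebra, with values in the $\alpha_i$-th symmetric power of the adjoint module. It is replaced by the Chevalley--Eilenberg coboundary formula. In each term of this formula one internal vertex is split off, which either brackets at least two of the inputs, or lets at least one input act on one output. If $\xi^r$ denotes a special vertex with $r$ inputs, the first two cases are
\[\partial\xi^1(w)=[\xi^0,w],\qquad\partial\xi^2(w,w')=\xi^1([w,w'])+[\xi^1(w'),w]-[\xi^1(w),w'].\]

Thus $\partial\Gamma$ is a signed sum of the networks obtained from $\Gamma$ by one splitting. A \emph{refinement} of $\Gamma$ is a network obtained by a sequence of splittings, together with its contraction onto $\Gamma$. The identity $\partial^2=0$ holds for each vertex separately, so the terms of $\partial^2\Gamma$ already cancel as refinements of $\Gamma$.

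Cut open the vertices $0,\dots,m$ of a network. Their outgoing edges become labelled leaves, and their incoming edges become labelled roots. Each internal vertex has exactly one output, so each component of the resulting graph is either a rooted tree, or a directed cycle with trees attached. If all internal vertices are trivalent, we get an element of $\overline E$: a tree $w$ with root $i$ is read as the tuple with $i$-th entry $w$, and a wheel as its value. We send all other networks to zero.

\begin{prop}\label{qis}
This map $E\to\overline E$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Modulo internal vertices of higher valence, the differential of a special vertex either grafts one root on the leaves with the same label, or brackets two roots with the same label. By Lemma \ref{graft} and \eqref{bracket}, this is the differential of $\overline E$. The boundary of a four-valent internal vertex is a Jacobi relation. So we have a chain map.

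Filter both complexes by the number of roots. The filtrations are finite, and on the associated graded of $E$ only internal vertices are split. This graded complex is a sum of coinvariants, under finite groups, of tensor products of complexes of two kinds: rooted trees with given leaves, and connected graphs with one directed cycle and given leaves. In both cases the homology is concentrated in degree zero, where it consists of the trivalent graphs modulo AS and IHX. For trees, this is the Koszul property of the Lie operad \cite{GK}. For cycles, it is Merkulov's theorem that $L_\infty\to\mathrm{Lie}$ induces a quasi-isomorphism of wheeled completions \cite{Mer}; see also \cite{MMS}. The map is therefore a quasi-isomorphism on the associated graded.
\end{proof}

\subsection{Drawing networks in a disc}

Fix $\alpha_0$ points on the boundary of an oriented disc. Let $\Gamma$ be a connected network, and open its vertex $0$ into $\alpha_0$ legs. A \emph{picture} of $\Gamma$ is an embedding of the resulting graph in the disc, sending the ends of the legs to the chosen points and everything else to the interior. Pictures are taken up to isotopy relative to the boundary. There are finitely many of them, and possibly none.

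Let $\mathcal P$ be the category whose objects are connected networks with a picture, and whose morphisms are the contractions of refinements compatible with the pictures.

Now fix $m$ interior points $z_1,\dots,z_m$, and view $P_m$ as the mapping class group of the disc relative to these points and to the boundary. For an object of $\mathcal P$, consider the embeddings representing it which send each special vertex $i$ to $z_i$, up to isotopies fixing the $z_i$. The group $P_m$ acts transitively on this set. It also acts freely, by the Alexander trick, because the graph cuts the disc into discs. In a contraction, each contracted tree contains at most one special vertex, and it can be shrunk without moving this vertex. We obtain a functor from $\mathcal P$ to $P_m$-torsors, hence a map
\begin{equation}\label{torsor}
H_*(\mathcal P)\longrightarrow H_*(P_m),
\end{equation}
where the homology of a category means that of its nerve.

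For a connected network $\Gamma$, let $\mathcal N(\Gamma)$ be the poset of pairs made of a refinement of $\Gamma$ and a picture of this refinement, ordered by contraction. It maps to $\mathcal P$. Its components are indexed by the pictures of $\Gamma$. Each component has a greatest element, so it is contractible. If $\Gamma'$ refines $\Gamma$, then $\mathcal N(\Gamma')$ maps to $\mathcal N(\Gamma)$.

If $\Gamma$ has degree zero, its orientation is given by cyclic orders at its internal vertices. The \emph{sign} $\epsilon(P)$ of a picture $P$ is then $(-1)^v$, where $v$ is the number of internal vertices whose cyclic order is clockwise in $P$.

\begin{prop}\label{psi}
There are simplicial chains $\psi(\Gamma)$ on $\mathcal N(\Gamma)$, of dimension $\deg\Gamma$, such that $\psi(\Gamma)=\sum_P\epsilon(P)P$ in degree zero and $\partial\psi(\Gamma)=\psi(\partial\Gamma)$ in general. They define a chain map from $E$ to the chains of $\mathcal P$, equal to zero on disconnected networks.
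\end{prop}

\begin{proof}
Splitting does not change the number of components, so the disconnected networks span a direct summand of $E$. On connected networks we argue by induction on the degree.

Let $\Gamma$ have degree one, and fix a picture of it. Exactly two pictures of splittings of $\Gamma$ contract to this picture, and we claim that they have opposite coefficients in $\psi(\partial\Gamma)$. Suppose first that $\Gamma$ has a four-valent internal vertex, with inputs $a,b,c$ in planar order. The two pictures are $[[a,b],c]$ and $[a,[b,c]]$, which have opposite signs in the Jacobi relation. Otherwise, a special vertex has one incoming edge, which lies between two consecutive outgoing edges. The two pictures are obtained by sliding its end onto one or the other. It meets one of them from the left and the other from the right, so the signs are again opposite. Hence $\psi(\partial\Gamma)$ is a boundary in $\mathcal N(\Gamma)$.

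If $\deg\Gamma\geq2$, then $\psi(\partial\Gamma)$ is a cycle in $\mathcal N(\Gamma)$, because the terms of $\partial^2\Gamma$ cancel as refinements. This cycle has positive dimension, so it is a boundary.

In both cases we choose a chain which it bounds, for one network in each isomorphism class. We then average this chain over the automorphisms of $\Gamma$, with their signs. This makes $\psi$ well defined on $E$.
\end{proof}

Combining Propositions \ref{qis} and \ref{psi} with \eqref{torsor}, we get a linear map
\[\Psi\colon H_*(\overline E)\longrightarrow H_*(P_m;\Q).\]

\subsection{Cycles mapping to commuting twists}

Let $r\geq0$ satisfy $2r\leq m$, and suppose that $\alpha_1=\dots=\alpha_{2r}=2$. For $1\leq p\leq r$, replace the two letters $y_{2p-1},y_{2p}$ by a single letter $t_p$, of multiplicity $\beta_p=3$. Rename $y_{2r+1},\dots,y_m$ as $t_{r+1},\dots,t_q$, and call their multiplicities $\beta_{r+1},\dots,\beta_q$. Consider the cyclic word
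\[c=\big|\,y_0\;t_1t_2\cdots t_q\;y_0^{\alpha_0-1}\;t_q^{\beta_q-1}\cdots t_2^{\beta_2-1}t_1^{\beta_1-1}\big|,\]
whose length is $|\alpha|-r$.

Let $o$ be a choice of an ordering $(a_p,b_p)$ of each pair $\{2p-1,2p\}$. For each $p\leq r$, replace two occurrences of $t_p$ in $c$ by $y_{a_p}$ and the third by $y_{b_p}$. Let $c_o$ be the sum of the $3^r$ cyclic words so obtained, and put
\[Z_r=\sum_od_{a_1b_1}\wedge\dots\wedge d_{a_rb_r}\otimes c_o\ \in\overline E_r.\]

\begin{prop}\label{nonzero}
The chain $Z_r$ is a cycle. If $|\alpha|-r$ is even, then $\Psi(Z_r)\neq0$.
\end{prop}

\begin{proof}
\textbf{Step 1: the cycle.} Consider the three places occupied by $t_1$. Applying $d_{12}$ to the terms with $(a_1,b_1)=(1,2)$ gives the sum of the six ways of putting $[y_1,y_2]$, $y_1$ and $y_2$ in these places. Applying $d_{21}$ to the terms with $(a_1,b_1)=(2,1)$ gives the same sum with $[y_2,y_1]$. The same holds for each pair. So if $o$ and $o'$ differ only in the $p$-th pair, then
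\begin{equation}\label{hex}
d_{a_pb_p}c_o+d_{b_pa_p}c_{o'}=0.
\end{equation}
Derivations attached to different pairs commute, so $Z_r$ is a cycle. Represent each cyclic word by its wheel with spokes. The cancellation \eqref{hex} uses only antisymmetry, so this lifts $Z_r$ to a cycle of $E$.

\textbf{Step 2: the tori.} Let $G$ be the graph obtained from the wheel of $c$ by joining the spokes of each letter at a common vertex. Pictures of $G$ and their signs are defined as for networks of degree zero. The $6^r$ networks in $Z_r$ are obtained from $G$ by replacing each trivalent vertex $t_p$ ($p\leq r$) by an edge from $b_p$ to $a_p$, with one spoke at $b_p$ and two at $a_p$. Any two of three spokes are adjacent. So each of these networks has exactly one picture over each picture $P$ of $G$, and no others.

Fix $P$, and look at a small disc around $t_1$. The plane refinements of degree zero of the six local configurations are the six ways of placing the points $1$ and $2$ on different arms of a tripod. Each local configuration joins two of these, by moving one point through the centre to the free arm. We get the hexagon which generates the fundamental group of the space of two points on a tripod; see \cite{Ghr}. If the arms are called $A,B,C$, its vertices are
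\[(A,C),\ (B,C),\ (B,A),\ (C,A),\ (C,B),\ (A,B).\]
After three steps the two points have been exchanged by a half-turn. The whole hexagon is therefore a full twist of the points $1$ and $2$.

Each network $\Gamma$ in $Z_r$ has $r$ vertices of degree one and no other vertex of positive degree. The component of $\mathcal N(\Gamma)$ over $P$ is thus the face poset of an $r$-cube. By induction on the faces, $\psi(\Gamma)$ restricts to $\epsilon(P)$ times the fundamental chain of this cube. Here the cube is oriented as a product of intervals, each directed from the end where the new vertex is clockwise to the end where it is counterclockwise. The $6^r$ cubes make up a product of $r$ hexagons. The orientation rule refers only to the small oriented discs around the $t_p$, so it is the same for all $P$.

Let $A_{ij}$ denote the standard generators of the free abelian group $P_m^{ab}$. We conclude that the image of $\Psi(Z_r)$ in $H_r(P_m^{ab};\Q)=\Lambda^r(P_m^{ab}\otimes\Q)$ is
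\begin{equation}\label{value}
\pm\Big(\sum_P\epsilon(P)\Big)\,A_{12}\wedge A_{34}\wedge\dots\wedge A_{2r-1,2r}.
\end{equation}

\textbf{Step 3: the count.} In a picture of $G$, the cycle of the wheel is a Jordan curve. The legs labelled $0$ join it to the boundary, and they cut the outer annulus into sectors. Since $\alpha_0\geq2$ and $\beta_p\geq2$, the spokes of each $t_p$ meet the cycle in two different sectors. They must therefore lie inside the curve. The letters $t_p$ are nested in $c$, so their spokes can be drawn there, in exactly one way up to isotopy.

A picture is thus determined by the direction of the cycle and by the position of one leg. There are $2\alpha_0$ pictures. Rotating the legs does not change the sign. Reflecting the picture reverses the $|\alpha|-r$ vertices of the cycle, and this number is even. Hence $\sum_P\epsilon(P)=\pm2\alpha_0$, and \eqref{value} is not zero.
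\end{proof}

\subsection{Proof of Theorem \ref{repeated}}

In case $(r)$, the hypotheses allow us to number the indices so that Proposition \ref{nonzero} applies. In case (1), we take for $0$ an index with odd entry.

\medskip\noindent\textbf{Case (0).} Here $Z_0=c$. Suppose that $c=\dv D$. After subtracting an inner derivation, we may assume that $D\in\DD'$. Then $c=\partial(D\otimes1)$, which contradicts $\Psi(Z_0)\neq0$.

\medskip
In the other two cases, the letter $y_{b_1}$ occurs once in $c_o$. By \eqref{onto}, we can choose $D_o\in\DD'$ with $\dv D_o=c_o$.

\medskip\noindent\textbf{Case (1).} Put
\[\Xi=[d_{12},D_{(1,2)}]+[d_{21},D_{(2,1)}]\in\DD'_\alpha.\]
By \eqref{cocycle} and \eqref{hex}, its divergence vanishes. By \eqref{CE},
\[\partial\big(d_{12}\wedge D_{(1,2)}\otimes1+d_{21}\wedge D_{(2,1)}\otimes1\big)=\Xi\otimes1-Z_1.\]
So the class of $\Xi\otimes1$ in $H_1(\overline E)$ is not zero. If $\Xi$ belonged to $\TT$, this class would come from $H_1(\TT)_\alpha$, by Lemma \ref{retract}. But that group is zero, since $\TT$ is generated in degree one. Hence $\Xi$ is non-zero in $O_\alpha$.

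\medskip\noindent\textbf{Case (2).} Write $o=(u,v)$, where $u$ is an ordering of $\{1,2\}$ and $v$ is an ordering of $\{3,4\}$. Put
\[\Xi_v=\sum_u[d_u,D_{(u,v)}],\qquad\Xi'_u=\sum_v[d_v,D_{(u,v)}].\]
These four derivations have zero divergence, by \eqref{hex}. Each has multidegree $\alpha-\varepsilon_b$ for some $b\in\{1,2,3,4\}$, which is simple. By Theorem \ref{simple}, they belong to $\TT'$. Since $[d_u,d_v]=0$, we have
\[\partial\Big(\sum_{u,v}d_u\wedge d_v\wedge D_{(u,v)}\otimes1\Big)=Z_2-\kappa\otimes1,\qquad\text{where}\quad\kappa=\sum_ud_u\wedge\Xi'_u-\sum_vd_v\wedge\Xi_v.\]
Thus $\kappa$ is a $2$-cycle of $\TT'$ whose class in $H_2(\overline E)$ is not zero. By Lemma \ref{retract}, $H_2(\TT)_\alpha\neq0$.

Let $K=\ker\tau$. The extension $K\to\pp_{m+1}\to\TT$ gives a graded exact sequence
\[H_2(\pp_{m+1})\longrightarrow H_2(\TT)\longrightarrow K/[\pp_{m+1},K].\]
The Lie algebra $\pp_{m+1}$ has a quadratic presentation, so its $H_2$ is concentrated in total degree $2$. Therefore $H_2(\TT)_\alpha$ embeds in a quotient of $K_\alpha$, and $K_\alpha\neq0$. \qed

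\begin{rmq}
The classes \eqref{value} attached to different choices of pairs are linearly independent. So if $p$ of the entries $\alpha_1,\dots,\alpha_m$ equal $2$, the proof gives $\rk O_\alpha\geq\binom p2$ in case (1), and $\rk K_\alpha\geq3\binom p4$ in case (2).
\end{rmq}

\section{The cokernel of the divergence and Jacobi diagrams}

We return to integer coefficients. A \emph{Jacobi diagram} is a connected uni-trivalent graph with a cyclic order at each trivalent vertex. The abelian group $\mathcal B_{g,\ell}$ is generated by those with first Betti number $g$ and $\ell$ unlabelled legs, modulo AS and IHX.

We keep the indices $0,\dots,m$, with $m\geq1$, and we take $\alpha=(\ell,2,\dots,2)$. The image of the divergence is stable under $\TT$, by \eqref{cocycle}. In multidegree $\alpha$, the coinvariants of its cokernel are
\[\overline Q_\alpha=\CC_\alpha\Big/\Big(\dv\DD_\alpha+\sum_{a\neq b}d_{ab}\,\CC_{\alpha-\varepsilon_b}\Big).\]
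Given a wheel of multidegree $\alpha$, we glue its two leaves labelled $i$ into an edge, for each $i\geq1$. This defines a map $\gamma\colon\CC_\alpha\to\mathcal B_{m+1,\ell}$.

\begin{theo}\label{jacobi}
The map $\gamma$ induces an isomorphism $\overline Q_\alpha\cong\mathcal B_{m+1,\ell}$. If $\ell=0$, then $Q_\alpha=\overline Q_\alpha$.
\end{theo}

A \emph{marking} of a Jacobi diagram with $m+1$ loops is a sequence of distinct edges $f_1,\dots,f_m$ whose removal leaves it connected, together with an orientation of the remaining cycle. Cut each $f_i$ into two leaves labelled $i$, and label the legs $0$. This gives a wheel, hence an element of $\overline Q_\alpha$, which we call the \emph{class} of the marking.

\begin{lem}\label{markings}
All the markings of a Jacobi diagram have the same class.
\end{lem}

\begin{proof}
\textbf{Step 1: sliding a mark.} Consider the two graftings of a tree on the two leaves labelled $i$, as in Lemma \ref{graft}. After gluing, they give the same graph, with opposite cyclic orders at the new vertex. The mark $i$ lies on one side of this vertex in the first grafting, and on the other side in the second. Their sum is thus the difference of two markings of one diagram. This gives two moves preserving the class.
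\begin{itemize}
\item[(a)] The mark $i$ may slide past a vertex whose third branch, in the wheel, is a tree $w$ with no leaf labelled $i$. Indeed, the difference is of the form $d_i(w)z$, and $d_i(w)\in\TT$ by \eqref{free}.
\item[(b)] If $f_i$ ends at a vertex of the cycle, the mark may slide to the edge by which the cycle leaves this vertex, the incoming edge keeping its orientation. Indeed, the difference is $\pm\dv d_i(w)$, where $w$ is the tree left when this vertex is removed.
\end{itemize}

\textbf{Step 2: moving one mark.} We show that two markings which share the edges $f_j$, $j\neq i$, have the same class. Cut these edges. The remaining graph has two loops, so it is a theta graph or a dumbbell, with trees attached.

Suppose that it is a theta graph, with three arcs joining a bottom vertex to a top vertex. By (a), the position of the mark along an arc does not matter. So the class depends only on the pair $(A,B)$ formed by the ascending and the descending arcs of the cycle. If $C$ is the third arc, move (b) replaces $(A,B)$ by $(A,C)$ at the top vertex, and by $(C,B)$ at the bottom vertex. These moves connect all six pairs.

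Suppose that it is a dumbbell. Apply IHX to an edge at one end of the bar. This edge is not marked, so both markings carry over to the two other diagrams in the relation. For each marking, the relation holds between the classes. In the two other diagrams, the dumbbell has a shorter bar or has become a theta graph. We conclude by induction on the length of the bar.

\textbf{Step 3: moving all marks.} Each edge defines, up to sign, a vector in the first rational cohomology of the diagram. These vectors span a space of dimension $m+1$. A set of edges can be removed without disconnecting the diagram if and only if its vectors are independent. By Step 2, it is enough to join two independent sequences $(f_j)$ and $(f'_j)$ of length $m$ by changing one term at a time.

Suppose that $f_j=f_j'$ for $j<i$. If $f_i'$ is not in the span of the $f_j$ with $j\neq i$, we replace $f_i$ by $f_i'$. Otherwise, the expansion of $f'_i$ involves some $f_j$ with $j>i$. We replace this $f_j$ by an edge outside the span of $f_1,\dots,f_m$, which brings us back to the first case.
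\end{proof}

\begin{proof}[Proof of Theorem \ref{jacobi}]
As in Step 1 above, Lemma \ref{graft} and AS show that $\gamma$ kills $\dv d_i(w)$ and $d_{ib}z$ for $i\geq1$. The same follows for $i=0$, because inner derivations have zero divergence and act trivially on $\CC$. So $\gamma$ is defined on $\overline Q_\alpha$.

Conversely, send a Jacobi diagram to the class of any of its markings. This is well defined by Lemma \ref{markings}, and it respects AS. The three diagrams of an IHX relation have a common contraction. Choosing $m$ edges outside a spanning tree of this contraction marks all three compatibly, so IHX is respected too. This map is inverse to $\gamma$.

Finally, let $\ell=0$. If $m=1$, the $d_{ab}$ contribute nothing. If $m\geq2$, then $\alpha-\varepsilon_b$ is simple for $b\geq1$. Each $z\in\CC_{\alpha-\varepsilon_b}$ is then equal to some $\dv D$, by Theorem \ref{simple}, and $d_{ab}z=\dv[d_{ab},D]$. Hence $Q_\alpha=\overline Q_\alpha$.
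\end{proof}

\begin{rmq}
Theorem \ref{jacobi} accounts for the counterexample of \cite{DES}. The Lie ring $\mathcal L(P\Sigma_3)$ is a semi-direct product of two free Lie rings of rank $3$ (see \cite{DES}), so it has rank $2\rk\LL_6$ in degree $6$. Let $n=3$ and $|\alpha|=6$. If $\alpha\neq(2,2,2)$, then $\rk\TT_\alpha=2\rk\LL_\alpha$. This follows from Theorem \ref{simple}, from the proof of Lemma \ref{support}, and from the fact that $P\Sigma_2$ consists of inner automorphisms. For $\alpha=(2,2,2)$, the groups $\LL_\alpha$ and $\CC_\alpha$ have ranks $14$ and $16$, and $\mathcal B_{4,0}$ has rank $1$ \cite{CDK}. So $\ker(\dv)$ has rank $42-16+1=27<28$, and $\tau$ cannot be injective.
\end{rmq}

\section{Topological interpretation}

\subsection{Realizing Milnor invariants}

A pure welded braid lies in $\mathcal A_k(F_n)$ exactly when its Milnor invariants of degree less than $k$ vanish. For a sequence $I$ of length $k$, its invariant $\mu_{I,i}$ is then the coefficient of the word $y_I$ in the component $w_i$ of its Johnson image \cite{Dar24}. For $k\geq2$, the vanishing of the divergence is the family of relations
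\begin{equation}\label{cyclic}
\sum_{(j_1,\dots,j_k)}\mu_{(j_1,\dots,j_k),\,j_k}=0,
\end{equation}
where each sum runs over the distinct cyclic rotations of one sequence.

Consider the invariants $\mu_{I,i}$ such that some index occurs exactly once in $I$. By Lemma \ref{M} and Theorem \ref{simple}, they are subject only to \eqref{cyclic} and to the condition that the $w_i$ be Lie elements. Every integral solution is realized by a welded braid whose other invariants of degree $k$ vanish. Theorem \ref{repeated}(1) shows that the remaining invariants satisfy further relations. The next corollary measures both this defect and the failure of the Andreadakis equality.

\begin{cor}\label{growth}
For fixed $k\geq2$, the ranks of the kernel of $\tau$ on $\mathcal L_k(P\Sigma_n)$ and of $\ker(\dv)/\mathrm{Im}(\tau)$ in degree $k$ are polynomials in $n$ of degree at most $\lfloor k/2\rfloor$. The first has exactly this degree for every even $k\geq10$, and the second for every odd $k\geq7$.
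\end{cor}

\begin{proof}
By \cite{BP}, Theorem \ref{simple} and Lemma \ref{support}, the first rank is
\[\sum_s\binom ns\sum_\alpha\rk K_\alpha,\]
where $\alpha$ runs through the sequences of $s$ integers, all at least $2$, with sum $k$. The second rank is given by the same formula with $O_\alpha$. Such sequences exist only if $s\leq k/2$. For the lower bounds, apply Theorem \ref{repeated}(2) to $(2,\dots,2)$, and Theorem \ref{repeated}(1) to $(3,2,\dots,2)$.
\end{proof}

The linear forms on $Q_\alpha$ are the linear dependences among the relations \eqref{cyclic}. On the other hand, the spaces $\mathcal B_{g,\ell}\otimes\Q$ with $\ell\geq1$ are dual to the primitive Vassiliev invariants of classical knots \cite{BN}. Those with $\ell=0$ play the same role for integral homology spheres \cite{Le}. By Theorem \ref{jacobi}, every primitive weight system of loop order $g\geq2$ gives a dependence among the relations \eqref{cyclic}. In multidegree $(2,\dots,2)$, the dependences are exactly the primitive weight systems of homology spheres.

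\subsection{Brunnian welded braids}

\begin{cor}\label{brunnian}
Let $d<2n$. A Brunnian welded braid on $n$ strands whose Milnor invariants of degree at most $d$ vanish belongs to $\Gamma_{d+1}(P\Sigma_n)$. For every $n\geq5$, there is a Brunnian welded braid on $n$ strands whose Milnor invariants of degree at most $2n$ vanish, and which has no non-zero power in $\Gamma_{2n+1}(P\Sigma_n)$.
\end{cor}

\begin{proof}
Let $\pi_i$ be the endomorphism of $P\Sigma_n$, or of $\pp_n$, which kills the generators involving the index $i$ and fixes the others. The $\pi_i$ are commuting idempotents.

Let $\beta\in\Gamma_k(P\Sigma_n)$ be Brunnian, with $k\leq d$, and suppose that its Milnor invariants of degree $k$ vanish. Its class $\overline\beta\in\mathcal L_k(P\Sigma_n)$ is fixed by $\prod(1-\pi_i)$. If $k=1$, this class is zero, because the $d_{ij}$ are independent. If $k\geq2$, it lifts to a sum of elements of groups $K_\alpha$ with $|\alpha|=k$. By Theorem \ref{simple}, only repeated $\alpha$ occur, and these have a zero entry since $k<2n$. By the proof of Lemma \ref{support}, each term is fixed by some $\pi_i$, hence killed by $\prod(1-\pi_i)$. So $\overline\beta=0$, and the first statement follows by induction on $k$.

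Now let $n\geq5$. By Theorem \ref{repeated}(2) and \cite{BP}, some element of $K_{(2,\dots,2)}$ has infinite order in $\mathcal L_{2n}(P\Sigma_n)$. Write it as a sum of Lie monomials in the $e_{ij}$, and let $\beta$ be the corresponding product of commutators in the $\chi_{ij}$. Each commutator involves every index, so $\beta$ is Brunnian. It lies in $\mathcal A_{2n+1}(F_n)$, because its Johnson image in degree $2n$ is zero.
\end{proof}

The braid $\beta$ is distinguished from the trivial braid by a rational finite-type invariant of degree $2n$. It is not detected by Milnor invariants of degree at most $2n$, nor by any invariant of its proper sub-braids. In particular, adding to the Milnor invariants all the invariants of sub-braids of bounded size never suffices to classify welded braids modulo the terms of the lower central series.

\begin{thebibliography}{BGRT02}
\small

\bibitem[AT12]{AT} A. Alekseev and C. Torossian, The Kashiwara--Vergne conjecture and Drinfeld's associators, \emph{Ann. of Math.} 175 (2012).

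\bibitem[BN95]{BN} D. Bar-Natan, On the Vassiliev knot invariants, \emph{Topology} 34 (1995).

\bibitem[BGRT02]{BGRT} D. Bar-Natan, S. Garoufalidis, L. Rozansky and D. Thurston, The \AA rhus integral of rational homology 3-spheres I, \emph{Selecta Math.} 8 (2002).

\bibitem[BP09]{BP} B. Berceanu and \c S. Papadima, Universal representations of braid and braid-permutation groups, \emph{J. Knot Theory Ramifications} 18 (2009).

\bibitem[CDK98]{CDK} S. Chmutov, S. Duzhin and A. Kaishev, The algebra of 3-graphs, \emph{Proc. Steklov Inst. Math.} 221 (1998).

\bibitem[CKV13]{CKV} J. Conant, M. Kassabov and K. Vogtmann, Hairy graphs and the unstable homology of $\mathrm{Mod}(g,s)$, $\mathrm{Out}(F_n)$ and $\mathrm{Aut}(F_n)$, \emph{J. Topol.} 6 (2013).

\bibitem[Dar19]{Dar19} J. Darn\'e, On the stable Andreadakis problem, \emph{J. Pure Appl. Algebra} 223 (2019).

\bibitem[Dar24]{Dar24} J. Darn\'e, Milnor invariants of braids and welded braids up to homotopy, \emph{Algebr. Geom. Topol.} 24 (2024), 1277--1320.

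\bibitem[DES25]{DES} J. Darn\'e, N. Enomoto and T. Satoh, The Andreadakis problem for the McCool groups, arXiv:2502.20652.

\bibitem[Dot23]{Dot} V. Dotsenko, Stable homology of Lie algebras of derivations and homotopy invariants of wheeled operads, preprint (2023).

\bibitem[ES24]{ES} N. Enomoto and T. Satoh, On the structures of the Johnson cokernels of the basis-conjugating automorphism groups of free groups, arXiv:2403.04286.

\bibitem[Ghr01]{Ghr} R. Ghrist, Configuration spaces and braid groups on graphs in robotics, in \emph{Knots, braids, and mapping class groups}, Amer. Math. Soc., 2001.

\bibitem[GK94]{GK} V. Ginzburg and M. Kapranov, Koszul duality for operads, \emph{Duke Math. J.} 76 (1994).

\bibitem[Kon93]{Kon} M. Kontsevich, Formal (non)commutative symplectic geometry, in \emph{The Gelfand Mathematical Seminars 1990--1992}, Birkh\"auser, 1993.

\bibitem[Kun26]{Kun} Y. Kuno, Around the Andreadakis--Johnson filtration, arXiv:2608.26934.

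\bibitem[KS25]{KS} Y. Kuno and M. Sato, On the 2-loop part of the Johnson cokernel, arXiv:2508.19041.

\bibitem[Le97]{Le} T. T. Q. Le, An invariant of integral homology 3-spheres which is universal for all finite type invariants, in \emph{Solitons, geometry, and topology: on the crossroad}, Amer. Math. Soc., 1997.

\bibitem[MMS09]{MMS} M. Markl, S. Merkulov and S. Shadrin, Wheeled PROPs, graph complexes and the master equation, \emph{J. Pure Appl. Algebra} 213 (2009).

\bibitem[Mer09]{Mer} S. Merkulov, Graph complexes with loops and wheels, in \emph{Algebra, arithmetic, and geometry}, vol. II, Progr. Math. 270, Birkh\"auser, 2009.

\bibitem[NW26]{NW} F. Naef and T. Willwacher, The Johnson homomorphism, embedding calculus and graph complexes, arXiv:2602.09915.

\bibitem[Sat12]{Sat} T. Satoh, On the lower central series of the IA-automorphism group of a free group, \emph{J. Pure Appl. Algebra} 216 (2012).

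\end{thebibliography}

\end{document}
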